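\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\n}{^{(n)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lp}{\underline{\pi}}
\newcommand{\up}{\overline{\pi}}

\begin{document}

\title[Gaussian Approximation for Poisson Encounter-Mating]{Sharp Gaussian Approximation for the Poisson Encounter-Mating Model}
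\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{92D25, 60J28, 60F05, 60F17.}
\keywords{Pair formation, mating pattern, fluid limit, central limit theorem, local limit theorem, rate of convergence, replicator equations, assortative mating.}

\begin{abstract}
In the Poisson encounter-mating model, $n$ females and $n$ males of finitely many types sort themselves into permanent pairs. G\"un and Yilmaz proved a fluid limit on bounded time intervals and a law of large numbers for the final table of pair types, called the mating pattern, and left the central limit theorem open. First, we show that the fluid limit holds uniformly in time with the optimal error $n^{-1/2}$. Then, for all values of the parameters, we prove a functional central limit theorem on $[0,\infty]$ and a local limit theorem for the mating pattern. Next, we find the rate of the Gaussian approximation. It is governed by a correlation coefficient $\rho\in[0,1)$ of the last pairs to form in the fluid limit. For generic parameters its exact order is $n^{-1/2}$, $n^{-1/2}\log n$, $n^{-1/2}\log^2n$ or $n^{-(1-\rho)/(2\rho)}$ according as $\rho=0$, $0<\rho<1/2$, $\rho=1/2$ or $\rho>1/2$, and the power of $n$ is correct for all parameters. Finally, we characterize assortative mating for two types without symmetry assumptions.
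\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{The model}
Fix $k\ge2$ and let $[k]=\{1,\dots,k\}$ be the set of types. A population has $x_i\n$ females of type $i$ and $y_j\n$ males of type $j$, with $n$ individuals of each sex. Everyone starts out single. A single type-$i$ female meets a uniformly chosen single male at rate $\alpha_i$, and a single type-$j$ male meets a uniformly chosen single female at rate $\beta_j$. A meeting of types $i$ and $j$ produces a permanent pair with probability $p_{ij}$. This is the Poisson encounter-mating (Poisson EM) model of \cite{GYa,GYb}. Its law depends on the parameters only through
\[
\Pi=(\pi_{ij}),\qquad \pi_{ij}=p_{ij}(\alpha_i+\beta_j).
\]
As in those papers, all $\pi_{ij}$ are positive. We write $\lp$ and $\up$ for the smallest and the largest of them.

Let $\cV$ be the space of all $u=(x,y)\in\R^k\times\R^k$ with $\sum_ix_i=\sum_jy_j$, and call this common sum $z(u)$. Let $\cC\subset\cV$ be the cone of non-negative vectors, and set
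\[
\cS=\{u\in\cC:z(u)=1\},\qquad \cV_0=\{v\in\cV:z(v)=0\}.
\]
For a $k\times k$ matrix $M$, let $\partial M\in\cV$ be the vector of its row and column sums. The matrix units are denoted by $I^{ij}$ and Euclidean norms by $|\cdot|$. For $u=(x,y)\in\cC\setminus\{0\}$ put
\[
F_{ij}(u)=\frac{\pi_{ij}x_iy_j}{z(u)},\qquad q_{ij}(u)=\frac{\pi_{ij}x_iy_j}{x^T\Pi y},
\]
and let $F(0)=0$. By homogeneity $DF$ is bounded, so $F$ is Lipschitz on $\cC$.

Write $u\n=(x\n,y\n)$. The \emph{pair-type process} $Q\n(t)$ counts the pairs of each type formed by time $t$. It starts at $0$ and jumps from $M$ to $M+I^{ij}$ at rate $F_{ij}(u\n-\partial M)$. It is absorbed at the time $T_n$ at which the last pair forms, and $Q\n(\infty)=Q\n(T_n)$ is the \emph{mating pattern}. A point $w\in\cS$ is an \emph{infinite population}, and it is \emph{interior} if all its coordinates are positive. Limits are taken along populations with
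\be\label{conv}
n^{-1}u\n\longrightarrow w.
\ee

\subsection{The fluid limit and its terminal correlation}\label{subfluid}
For $u\in\cC$ define $\Phi_t(u)$ and $U_t(u)$ by
\[
\frac{d}{dt}\Phi_t(u)=F(U_t(u)),\qquad U_t(u)=u-\partial\Phi_t(u),\qquad\Phi_0(u)=0.
\]
Write $U_t(u)=Z(t)W(t)$ with $Z(t)=z(U_t(u))$ and $W(t)=(A(t),B(t))\in\cS$. With $m(a,b)=a^T\Pi b$, one has the replicator equations \cite[Section 3.1]{GYb}
\be\label{rep}
\dot Z=-m(W)Z,\qquad \dot A_i=A_i\big(m(W)-(\Pi B)_i\big),\qquad \dot B_j=B_j\big(m(W)-(\Pi^TA)_j\big).
\ee
Since $\lp\le m\le\up$, the mass $Z$ decays exponentially, and $\Phi(u)=\Phi_\infty(u):=\lim_t\Phi_t(u)$ satisfies $\partial\Phi(u)=u$. The maps $\Phi_t$ are homogeneous of degree one, and
\be\label{semi}
\Phi_{s+t}(u)=\Phi_s(u)+\Phi_t(U_s(u)),\qquad 0\le s<\infty,\quad 0\le t\le\infty.
\ee
The fluid limit is $Q(t)=\Phi_t(w)$. We study the fluctuation process
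\[
V\n(t)=n^{-1/2}\big(Q\n(t)-\Phi_t(u\n)\big),\qquad 0\le t\le\infty.
\]

In the time variable $s=\log(Z(0)/Z(t))$, the composition $W$ of the singles follows the flow $(\varphi_s)_{s\in\R}$ on $\cS$ of the vector field
\[
R(p)=p-\partial q(p),\qquad p\in\cS.
\]
By Theorem \ref{thmconv}, $\varphi_s(w)$ converges to a zero $w^*=(a^*,b^*)$ of $R$. Thus $q(w^*)$, the type distribution of the last pairs to form, has marginals $a^*$ and $b^*$.

\begin{definition}
The terminal correlation $\rho$ of an interior population $w$ is the maximal correlation of $q(w^*)$, that is, the maximum of $\sum_{i,j}q_{ij}(w^*)f_ig_j$ subject to
\[
\sum_ia_i^*f_i=\sum_jb_j^*g_j=0,\qquad\sum_ia_i^*f_i^2\le1,\qquad\sum_jb_j^*g_j^2\le1.
\]
The population is nondegenerate if $H:=DR(w^*)$ is invertible on $\cV_0$.
\end{definition}

For Lebesgue-almost every $\Pi$, all interior populations are nondegenerate (Remark \ref{remgen}).

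\subsection{Previous results}
Encounter-mating models go back to Gimelfarb \cite{Gim} and to earlier work surveyed in \cite{GYa}. In \cite{GYa}, G\"un and Yilmaz showed that the mating pattern is multiple hypergeometric under the \emph{fine balance condition}
\be\label{fb}
\pi_{ij}+\pi_{i'j'}=\pi_{ij'}+\pi_{i'j}\qquad\text{for all }i,i',j,j'\in[k].
\ee
For general $\Pi$ they proved in \cite[Theorems 2.1 and 2.5]{GYb} that, under \eqref{conv}, almost surely
\be\label{old}
\sup_{t\le T}|n^{-1}Q\n(t)-Q(t)|\to0\quad(T<\infty),\qquad n^{-1}Q\n(T_n)\to Q(\infty).
\ee
They also characterized homogamy and heterogamy of infinite populations when $k=2$, $\pi_{12}=\pi_{21}$ and $x_1=y_1$. A functional central limit theorem (CLT) for $Q\n$ and a CLT for the mating pattern are posed as problems in \cite[Section 1.5]{GYb}.

On a bounded time interval, a diffusion limit follows from the method of Kurtz \cite{K78}, \cite[Chapter 11]{EK}, and we claim no novelty for that step. The mating pattern, however, is reached after a time of order $\log n$, at the point where $F$ is not differentiable, and the replicator flow may be unstable along the way. We know of no earlier CLT or rate of convergence for it outside the case \eqref{fb}.

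\subsection{Overview of results}
In Section \ref{sec2} we strengthen \eqref{old}. Theorem \ref{thmunif} states that, for every finite population,
\[
\PP\Big(\sup_{0\le t\le\infty}|V\n(t)|\ge\lambda\Big)\le Ce^{-c\lambda^2},
\]
with constants that depend only on $\Pi$. Theorem \ref{thmclt} shows that $V\n$ converges on the closed half-line $[0,\infty]$ to a Gaussian process $V$. This solves both problems above. For interior $w$, the limit $V(\infty)$ has the full rank
\[
d=(k-1)^2
\]
allowed by the margins, so the scale $\sqrt n$ is optimal.

Section \ref{sec3} describes the replicator flow near $w^*$. In Section \ref{sec4} we prove a local limit theorem for the mating pattern, which gives Gaussian approximation in total variation (Theorem \ref{thmllt}).

Our main result is Theorem \ref{thmrate}. Let $w$ be interior and $u\n=nw+O(1)$. Let $\cD_n$ be the largest difference between the probabilities that $V\n(\infty)$ and $V(\infty)$ assign to a convex set. If $w$ is nondegenerate, then
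\[
\cD_n\asymp\begin{cases}n^{-1/2}&\text{if }\rho=0,\\ n^{-1/2}\log n&\text{if }0<\rho<1/2,\\ n^{-1/2}\log^2n&\text{if }\rho=1/2,\\ n^{-(1-\rho)/(2\rho)}&\text{if }1/2<\rho<1.\end{cases}
\]
Without nondegeneracy the same holds up to a factor $n^{o(1)}$. So the classical Berry--Esseen rate fails whenever $\rho>0$, and no polynomial rate is valid for all $\Pi$.

Finally, in Section \ref{sec6} we show that all four regimes occur for $k=2$, and we remove the symmetry assumptions from \cite[Theorem 4.1]{GYb}.

\subsection{Some remarks and open problems}
The threshold $\rho=1/2$ is analogous to the one for generalized P\'olya urns \cite{Jan}. Here the urn shrinks, and the threshold affects the error term while the limit remains Gaussian. Barbour, Luczak and Xia \cite{BLX} obtained discrete normal approximation in total variation for Markov population processes in equilibrium near a stable fixed point. In our setting the process is absorbed, and $w^*$ is a saddle whenever $\rho>0$.

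The mating pattern has the law of the table of types in the greedy, or stable, matching of $K_{n,n}$ with independent exponential weights of rates $\pi_{ij}$. Related differential equations for multitype stable matchings appear in \cite{HMP}. Fluctuations of the total weight for i.i.d.\ weights are studied in \cite{ADL}.

For degenerate populations with $\rho=0$ or $\rho\ge1/2$ we find the power of $n$ in $\cD_n$, but not the exact order. We also leave open whether centering at the exact mean removes the logarithm when $0<\rho<1/2$, and what happens if some $\pi_{ij}$ are allowed to vanish.

Throughout, $C$ and $c$ are positive constants whose values may change, and $\|\cdot\|_p$ is the $L^p(\PP)$ norm.

\section{Uniform fluid limit and CLT}\label{sec2}

In this section, constants depend only on $\Pi$.

\subsection{Uniform fluid limit of the pair-type process}

\begin{theorem}\label{thmunif}
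For every finite population and every $\lambda\ge0$,
\[
\PP\Big(\sup_{0\le t\le\infty}|V\n(t)|\ge\lambda\Big)\le Ce^{-c\lambda^2}.
\]
In particular, under \eqref{conv}, almost surely
\[
\sup_{0\le t\le\infty}|n^{-1}Q\n(t)-Q(t)|=O\Big(|n^{-1}u\n-w|+\sqrt{n^{-1}\log n}\Big).
\]
\end{theorem}

The proof rests on a stability estimate. Up to a time shift, a perturbation of the singles evolves like the law of a Markov chain, and this chain mixes.

\begin{lemma}\label{lemstab}
The following hold uniformly in $u\in\cC\setminus\{0\}$.
\begin{itemize}
\item[(a)] $|DU_t(u)|\le Ce^{-ct}$ for $t\ge0$.
\item[(b)] $\Phi$ is $C^1$ on $\cC\setminus\{0\}$, and $|D\Phi_t(u)-D\Phi_s(u)|\le Ce^{-cs}$ for $0\le s\le t\le\infty$. In particular, the maps $\Phi_t$ have a common Lipschitz constant on $\cC$.
\item[(c)] There is $r_0\in(1/2,1)$ such that $|D\varphi_s|\le Ce^{r_0s}$ on $\cS$ for $s\ge0$.
\end{itemize}
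\end{lemma}

\begin{proof}
For $v_0\in\cV$, the vector $v(t)=DU_t(u)v_0$ solves
\be\label{var}
\dot v=L(t)v-\frac{z(v)}{Z}\dot U,\qquad L(t)(\xi,\eta):=-\sum_{i,j}\pi_{ij}\big(\xi_iB_j(t)+A_i(t)\eta_j\big)\partial I^{ij}.
\ee
Let $\tilde v=(\xi,\eta)$ solve $\frac{d}{dt}\tilde v=L(t)\tilde v$ with $\tilde v(0)=v_0$. Then $(\xi,-\eta)$ is a signed measure of total mass zero on the $2k$ female and male types. It solves the forward equation of the chain that jumps from female type $i$ to male type $j$ at rate $\pi_{ij}B_j(t)$, and back at rate $\pi_{ij}A_i(t)$.

The total jump rate of every state lies in $[\lp,\up]$. Also, $A_i(s)\ge e^{-\up}A_i(t)$ for $s\in[t,t+1]$ by \eqref{rep}. Consider the paths on $[t,t+1]$ with exactly one jump if the initial state is male, and exactly two if it is female. They show that, from any state at time $t$, the chain is at female type $i$ at time $t+1$ with probability at least $cA_i(t)$. Since $\sum_iA_i(t)=1$, Doeblin's argument shows that the $\ell^1$ norm of $\tilde v$ contracts by the factor $1-c$ in each unit of time. Hence $|\tilde v(t)|\le Ce^{-ct}|v_0|$.

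The vector $\dot U$ itself solves \eqref{var}. Using this, one checks by differentiation that
\[
v(t)=\tilde v(t)-\dot U_t\int_0^t\frac{z(\tilde v(s))}{Z(s)}\,ds.
\]
As $|\dot U_t|\le CZ(t)$ and $Z(t)/Z(s)\le e^{-\lp(t-s)}$, part (a) follows. Part (b) follows from $D\Phi_t=\int_0^tDF(U_s)DU_s\,ds$ and the boundedness of $DF$.

For (c), let $p\in\cS$ and write $e^{-s}\varphi_s(p)=U_t(p)$, where $t=t(p)\ge s/\up$ is defined by $Z(t)=e^{-s}$. The derivative in the direction $v_0\in\cV_0$ is $v(t)-z(v(t))\dot U_t/\dot Z(t)$. Since $\dot U/\dot Z=\partial q(W)$ is bounded, (a) gives $|D\varphi_s|\le Ce^{(1-c/\up)s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunif}]
Put $U\n=u\n-\partial Q\n$ and $Z\n=z(U\n)$, and consider the martingale $G\n(t)=Q\n(t)-\int_0^tF(U\n(s))ds$. For integers $l\ge0$ let
\[
E_l=\sup_{0\le s\le1}\big|Q\n(l+s)-Q\n(l)-\Phi_s(U\n(l))\big|.
\]
Gronwall's inequality gives $E_l\le C\sup_{s\le1}|G\n(l+s)-G\n(l)|$. Given the past at time $l$, each entry of this increment can be represented as a compensated standard Poisson process run for a time at most $\up Z\n(l)$; see \cite[Section 6.4]{EK}. The process $Z\n$ decreases by one at rate at least $\lp Z\n$, so $Z\n(l)$ is stochastically dominated by a binomial variable with mean $n_l:=ne^{-\lp l}$.

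A Poisson or binomial variable $X$ with mean $\mu$ satisfies $\|X-\mu\|_p\le C(\sqrt{p\mu}+p)$ for $p\ge2$. Together with Doob's inequality, this yields
\[
\|Z\n(l)\|_p\le C(n_l+p),\qquad\|E_l\|_p\le C(\sqrt{pn_l}+p).
\]

For $t\ge l$ set $\Theta_l(t)=Q\n(l)+\Phi_{t-l}(U\n(l))$. By \eqref{semi} and Lemma \ref{lemstab}(b), $|\Theta_{l+1}(t)-\Theta_l(t)|\le CE_l$ for $t\ge l+1$. Moreover, $|Q\n(t)-\Theta_l(t)|$ is at most $E_l$ for $t\in[l,l+1]$, and at most $2Z\n(l)$ for all $t\ge l$. Given an integer $T\ge0$, let $T'$ be the least integer $T'\ge T$ with $n_{T'}\le p$. Telescoping gives
\be\label{tail}
\Big\|\sup_{t\ge T}|Q\n(t)-\Theta_T(t)|\Big\|_p\le C\sum_{T\le l<T'}\|E_l\|_p+2\|Z\n(T')\|_p\le C(\sqrt{pn_T}+p).
\ee
For $T=0$ the supremum is also at most $2n$. Hence $\|\sup_t|V\n(t)|\|_p\le C\sqrt p$ for all $p\ge2$, which is equivalent to the tail bound. The second assertion follows from the Borel--Cantelli lemma and Lemma \ref{lemstab}(b).
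\end{proof}

\subsection{CLT for the pair-type process and the mating pattern}
A matrix $M$ with prescribed margins is determined by its block $M^\circ=(M_{ij})_{i,j<k}\in\R^d$. For $\theta\in\mathbb{C}^d$ we write $\theta\cdot M=\sum_{i,j<k}\theta_{ij}M_{ij}$. For $p\in\cS$, define an operator on matrices and two quadratic forms by
\begin{gather*}
K(p)=\Id-D\Phi(p)\partial,\qquad\Gamma(p;\theta)=\sum_{i,j}q_{ij}(p)\big(\theta\cdot K(p)I^{ij}\big)^2,\\
\Sigma_w(\theta)=\int_0^1\Gamma(\varphi_{\log(1/s)}(w);\theta)\,ds.
\end{gather*}

\begin{theorem}\label{thmclt}
Assume \eqref{conv}. Let $G_{ij}$ be independent continuous centered Gaussian martingales with $\E G_{ij}(t)^2=Q_{ij}(t)$. Then $V\n$ converges in law, in the Skorokhod space over the compact interval $[0,\infty]$, to the continuous Gaussian process
\be\label{defV}
V(t)=\int_0^t\big(\Id-D\Phi_{t-s}(U_s(w))\partial\big)\,dG(s),\qquad0\le t\le\infty.
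\ee
In particular, $n^{-1/2}(Q\n(T_n)-\Phi(u\n))\Rightarrow V(\infty)$. The covariance form of $V(\infty)^\circ$ is $\Sigma_w$, and it is positive definite if $w$ is interior.
\end{theorem}

\begin{proof}
Fix $T<\infty$. By Theorem \ref{thmunif} and the smoothness of $F$ away from $0$,
\[
V\n(t)=n^{-1/2}G\n(t)-\int_0^tDF(U_s(w))\partial V\n(s)\,ds+o_{\PP}(1)
\]
uniformly on $[0,T]$. The entries of $n^{-1/2}G\n$ are orthogonal martingales with jumps $n^{-1/2}$, and their predictable variations converge to $Q_{ij}$. The martingale CLT \cite[Theorem 7.1.4]{EK} gives $n^{-1/2}G\n\Rightarrow G$. The solution of the linear equation depends continuously on its input, so $V\n$ converges on $[0,T]$ to the solution of $dV=dG-DF(U_t(w))\partial V\,dt$. The flow of the fluid equation from time $s$ to time $t$ is $M\mapsto M+\Phi_{t-s}(w-\partial M)$. Its derivative is the propagator of the linear equation, which gives \eqref{defV} for finite $t$.

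For an integer $T$ and $t\ge T$, \eqref{semi} and Lemma \ref{lemstab}(b) give
\[
|V\n(t)-V\n(T)|\le n^{-1/2}|Q\n(t)-\Theta_T(t)|+C|\partial V\n(T)|.
\]
The first term is controlled by \eqref{tail}. For the second, $\partial V\n(T)$ converges in law to $\partial V(T)=\int_0^TDU_{T-s}(U_s(w))\partial\,dG(s)$, and Lemma \ref{lemstab}(a) shows that
\[
\E|\partial V(T)|^2\le C\int_0^Te^{-2c(T-s)}e^{-\lp s}ds\longrightarrow0\qquad(T\to\infty).
\]
Therefore, for every $\varepsilon>0$,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\PP\Big(\sup_{t\ge T}|V\n(t)-V\n(T)|>\varepsilon\Big)=0.
\]
By the portmanteau theorem, $V$ inherits this property, so $V(t)$ converges almost surely as $t\to\infty$. By Lemma \ref{lemstab}(b) and the It\^o isometry, the limit is \eqref{defV} with $t=\infty$. Convergence on $[0,\infty]$ now follows by approximating with the processes stopped at $T$ \cite[Theorem 3.2]{Bil}.

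The covariance formula follows from $dQ_{ij}=-q_{ij}(W)\,dZ$, as $D\Phi$ is homogeneous of degree zero. For $i,j<k$, the matrix $I^{ij}+I^{kk}-I^{ik}-I^{kj}$ has zero margins, so $K(p)$ fixes it. Its pairing with $\theta$ is $\theta_{ij}$. Hence
\be\label{posdef}
\Gamma(p;\theta)\ge c|\theta|^2\min_{i,j}q_{ij}(p),\qquad\theta\in\R^d,
\ee
which proves the last assertion.
\end{proof}

\section{Analysis of the fluid limit}\label{sec3}

\subsection{Convergence of the replicator equations}
The equations \eqref{rep} are those of a partnership game, so they form a gradient system and cannot be chaotic. The next theorem is of a well-known kind, see \cite{LA,HS,Ben}. We include the short proof because we need finiteness of the length.

\begin{theorem}\label{thmconv}
The function $m$ strictly decreases along non-constant orbits of $\varphi$. Every forward orbit $(\varphi_s(w))_{s\ge0}$ has finite length and converges to a zero $w^*=(a^*,b^*)$ of $R$. If $w$ is interior and $m^*=m(w^*)$, then
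\be\label{nash}
(\Pi b^*)_i\ge m^*,\qquad(\Pi^Ta^*)_j\ge m^*\qquad(i,j\in[k]),
\ee
with equality whenever $a_i^*>0$, respectively $b_j^*>0$.
\end{theorem}

\begin{proof}
In the coordinates $\sqrt{A_i},\sqrt{B_j}$, the equations for $W$ in \eqref{rep} are the gradient descent of the polynomial $m/4$ on a product of two unit spheres. By \L ojasiewicz's theorem \cite{Loj}, gradient trajectories of a real-analytic function on a compact real-analytic Riemannian manifold have finite length. This proves the first two assertions. The equalities in \eqref{nash} restate $R(w^*)=0$. If $(\Pi b^*)_i<m^*$, then the positive function $A_i$ would eventually grow exponentially, which is impossible. The same argument applies to $B_j$.
\end{proof}

\subsection{Linearization at the limit}
Let $w$ be interior, and let $\mathcal I$ and $\mathcal J$ be the supports of $a^*$ and $b^*$. We call the remaining coordinates \emph{extinct}. Let $\cV_*\subset\cV_0$ be the subspace on which they vanish. Let $\zeta^*$ be the centered random vector that equals $w^*-\partial I^{ij}$ with probability $q_{ij}(w^*)$. It takes values in $\cV_*$.

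\begin{lemma}\label{lemspec}
\begin{itemize}
\item[(a)] Each extinct coordinate is a left eigenvector of $H$ with a non-positive eigenvalue. In particular, $H\cV_*\subset\cV_*$.
\item[(b)] There is an inner product $\langle\cdot,\cdot\rangle_*$ on $\cV_*$ for which $H$ is symmetric and, for $v\in\cV_*$,
\begin{gather*}
Dm(w^*)v=0,\qquad D^2(1/m)(w^*)(v,v)=\langle v,Hv\rangle_*/m^*,\\
\E\langle v,\zeta^*\rangle_*^2=\langle v,(\Id-H)v\rangle_*.
\end{gather*}
\item[(c)] The trace of $H$ on $\cV_*$ is zero, and $\rho<1$. If $\cV_*\neq\{0\}$, then $\rho$ is the largest eigenvalue of $H$ on $\cV_*$.
\end{itemize}
\end{lemma}

\begin{proof}
The $i$-th female coordinate of $R(a,b)$ is $a_i(1-(\Pi b)_i/m(a,b))$, and similarly for males. So (a) follows from \eqref{nash}.

Let $v=(\xi,\eta)\in\cV_*$. The equalities in \eqref{nash} give $Dm(w^*)v=0$. Thus $Hv$ has coordinates $-a_i^*(\Pi\eta)_i/m^*$ and $-b_j^*(\Pi^T\xi)_j/m^*$. Put $f_i=\xi_i/a_i^*$ and $g_j=\eta_j/b_j^*$ on $\mathcal I$ and $\mathcal J$, and define $\langle v,v\rangle_*=\sum a_i^*f_i^2+\sum b_j^*g_j^2$. For $v'=(\xi',\eta')\in\cV_*$ we get
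\[
\langle v',Hv\rangle_*=-\frac{\xi'^T\Pi\eta+\xi^T\Pi\eta'}{m^*},\qquad\langle v,Hv\rangle_*=-2\sum_{i,j}q_{ij}(w^*)f_ig_j.
\]
This proves the symmetry and the Hessian formula, and it identifies the largest eigenvalue as $\rho$. Next,
\[
\E\langle v,\zeta^*\rangle_*^2=\sum_{i,j}q_{ij}(w^*)(f_i+g_j)^2=\langle v,(\Id-H)v\rangle_*.
\]
This is positive for $v\ne0$, because $q(w^*)$ is positive on $\mathcal I\times\mathcal J$ and $f,g$ are centered. Hence $\rho<1$. Finally, $H$ anticommutes on $\cV_*$ with $(\xi,\eta)\mapsto(\xi,-\eta)$, so its trace vanishes.
\end{proof}

Thus all eigenvalues of $H$ on $\cV_0$ are real and at most $\rho$. If $\rho>0$, then $\rho$ is a semisimple eigenvalue and its eigenspace lies in $\cV_*$. If $\rho=0$ and $w$ is nondegenerate, then $\cV_*=\{0\}$, that is, $w^*$ is a vertex of $\cS$.

\begin{remark}\label{remgen}
Outside a proper algebraic set of matrices $\Pi$, two properties hold. Every square submatrix is invertible, and no submatrix of $\Pi$ or $\Pi^T$ with more rows than columns has the all-ones vector in its range. In that case, equality in \eqref{nash} holds for at most $|\mathcal J|$ female types and at most $|\mathcal I|$ male types. So $|\mathcal I|=|\mathcal J|$, and the eigenvalues in Lemma \ref{lemspec}(a) are negative. The formula for $Hv$ shows that $H$ is injective on $\cV_*$. Hence every interior population is nondegenerate.
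\end{remark}

\section{Local limit theorem for the mating pattern}\label{sec4}

For interior $w$, let $\mathfrak n_w$ be the centered Gaussian density on $\R^d$ with covariance form $\Sigma_w$. For an integer matrix $M$ with $\partial M=u\n$, negative entries being allowed, put $\hat M=n^{-1/2}(M-\Phi(u\n))^\circ$.

\begin{theorem}\label{thmllt}
There is $\beta=\beta(\Pi)>0$ with the following property. If all coordinates of $w=n^{-1}u\n$ are at least $\epsilon_0>0$, then for all such $M$,
\[
\big|n^{d/2}\,\PP(Q\n(T_n)=M)-\mathfrak n_w(\hat M)\big|\le C(\Pi,\epsilon_0)\,n^{-\beta}e^{-|\hat M|}.
\]
\end{theorem}

Summing over $M$ shows that the mating pattern is within $Cn^{-\beta}$, in total variation, of a Gaussian vector rounded to the lattice.

We prove a more precise estimate, which is also used in Section \ref{sec5}. Let all coordinates of $w\in\cS$ be at least $\epsilon_0$, and let $|u\n-nw|\le C_0$. Constants may depend on $\Pi$, $\epsilon_0$ and $C_0$. We may assume that $n$ is large.

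\subsection{The embedded chain}
We index the jump chain by the number $N=n,n-1,\dots,0$ of single females. Let $M_N$ be the table of pairs at stage $N$. Put $u_N=u\n-\partial M_N$ and, for $N\ge1$, $w_N=u_N/N$. Let $\E_N$ be the conditional expectation given the history down to stage $N$. The next pair has type $ij$ with probability $q_{ij}(w_N)$, and $M_0=Q\n(T_n)$. For $N\ge2$,
\be\label{sa}
w_{N-1}=w_N+\frac{R(w_N)+\zeta_N}{N-1},\qquad\zeta_N:=\partial q(w_N)-\partial(M_{N-1}-M_N),
\ee
where $\zeta_N$ is bounded and $\E_N\zeta_N=0$.

For real $s\in(0,n]$ let $\bar w_s=\varphi_{\log(n/s)}(w)$, and put $\delta_N=w_N-\bar w_N$. Then
\be\label{sadelta}
\delta_{N-1}-\delta_N=N^{-1}\big(R(w_N)-R(\bar w_N)+\zeta_N\big)+O(N^{-2}).
\ee
Let $\ell_N\le C/N$ be the length of the curve $(\bar w_s)_{N-1\le s\le N}$ for $N\ge2$, and set $\ell_1=0$. The error will be measured by
\[
\Lambda_n=1+\sum_{N=1}^n\big(\|\delta_N\|_4^2+\ell_N\big).
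\]

Write $J_s=D\Phi(\bar w_s)$ and $K_s=K(\bar w_s)$. These are bounded by Lemma \ref{lemstab}(b). Consider the linear predictions of the mating pattern
\[
S_N=M_N+J_Nu_N\quad(N\ge1),\qquad S_0=M_0,\qquad\Delta_N=S_{N-1}-S_N.
\]
Euler's identity $D\Phi(p)p=\Phi(p)$ gives $S_n=\Phi(u\n)+O(1)$. For a smooth function $g$ on $\cS$ we use the notation
\[
\cT g(p;\bar p)=g(p)-g(\bar p)-Dg(\bar p)(p-\bar p).
\]

\begin{lemma}\label{lemmart}
For every $p\in\cS$,
\be\label{adj}
K(p)q(p)=0,\qquad\frac{d}{ds}D\Phi(\varphi_s(p))=-K(\varphi_s(p))\,Dq(\varphi_s(p)).
\ee
The increments $\Delta_N$ are bounded, and for $N\ge2$ and $\theta\in\mathbb C^d$,
\begin{align}
\E_N\Delta_N&=K_{N-1}\cT q(w_N;\bar w_N)+O\big(N^{-1}|\delta_N|+\ell_N\big),\label{drift}\\
\E_N(\theta\cdot\Delta_N)^2&=\int_{N-1}^N\Gamma(\bar w_s;\theta)\,ds+O\big(|\theta|^2(|\delta_N|+N^{-1})\big).\label{cov}
\end{align}
Moreover, $\max_N|S_N-S_n|\le C(1+\sqrt n\sup_t|V\n(t)|)$.
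\end{lemma}

\begin{proof}
Let $\Psi_h$ be the flow of the vector field $-\partial q$ on $\cC\setminus\{0\}$. It parametrizes the fluid orbits by the mass $h$ of pairs formed. So, for $0\le h<z(u)$,
\[
\Phi(u)=\int_0^hq(\Psi_r(u))\,dr+\Phi(\Psi_h(u)).
\]
Differentiating in $h$ at $h=0$ gives $K(p)q(p)=0$. Differentiating in $u$ instead gives
\[
D\Phi(u)=\int_0^hDq(\Psi_r(u))D\Psi_r(u)\,dr+D\Phi(\Psi_h(u))D\Psi_h(u).
\]
Since $D\Psi_h(u)$ is invertible and smooth in $h$, the map $h\mapsto D\Phi(\Psi_h(u))$ is smooth. As $D\Psi_h(p)=\Id-h\,\partial Dq(p)+O(h^2)$, its derivative at $h=0$ and $u=p$ is $-K(p)Dq(p)$. Now \eqref{adj} follows from $\Psi_h(p)=(1-h)\varphi_{-\log(1-h)}(p)$ and homogeneity.

Consequently $\frac{d}{ds}J_s=s^{-1}K_sDq(\bar w_s)$, and $K_s$ varies by $O(1/N)$ on $[N-1,N]$. Since $q$ is homogeneous of degree zero, $Dq(\bar w_s)\bar w_s=0$. Hence
\begin{align*}
(J_N-J_{N-1})u_N&=\int_{N-1}^N\frac NsK_sDq(\bar w_s)(w_N-\bar w_s)\,ds\\
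&=K_{N-1}Dq(\bar w_N)\delta_N+O\big(N^{-1}|\delta_N|+\ell_N\big).
\end{align*}
We also have
\[
\Delta_N=K_{N-1}(M_{N-1}-M_N)-(J_N-J_{N-1})u_N,
\]
and $K_{N-1}q(\bar w_N)=O(\ell_N)$ by \eqref{adj}. These relations give the boundedness of $\Delta_N$, \eqref{drift} and \eqref{cov}.

Let $\bar M_N$ be the point of the curve $t\mapsto\Phi_t(nw)$ whose entries sum to $n-N$. By \eqref{semi} and Euler's identity, $\bar M_N+J_NN\bar w_N=\Phi(nw)$, where the second term is absent for $N=0$. So $|S_N-S_n|\le C(1+|M_N-\bar M_N|)$. Choose $t$ with $Q\n(t)=M_N$. The curve is entrywise monotone, so $|\Phi_t(nw)-\bar M_N|$ is at most the difference of the sums of the entries. That difference is at most $k|\Phi_t(nw)-M_N|$. Lemma \ref{lemstab}(b) now gives the last assertion.
\end{proof}

\subsection{Fourier inversion}

\begin{lemma}\label{lemllt}
For every integer matrix $M$ with $\partial M=u\n$,
\[
\big|n^{d/2}\,\PP(M_0=M)-\mathfrak n_w(\hat M)\big|\le Cn^{-1/2}\Lambda_n\,e^{-|\hat M|}.
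\]
\end{lemma}

\begin{proof}
Let $\theta=\theta'+\mathrm i\tau$, where $\theta'\in\R^d$, $|\theta'|\le1$ and $\tau\in[-\pi\sqrt n,\pi\sqrt n]^d$. Put
\[
\cE_N=\exp\big(n^{-1/2}\theta\cdot(S_N-S_n)\big),\qquad\chi_N=\exp\Big(\frac1{2n}\int_0^N\Gamma(\bar w_s;\theta)\,ds\Big).
\]
Lemma \ref{lemmart} and Theorem \ref{thmunif} give $\|\cE_N\|_4\le C$. Since $\operatorname{Re}\Gamma(p;\theta)=\Gamma(p;\theta')-\Gamma(p;\tau)$, we have $|\chi_N|\le C$ for all $N$. By \eqref{posdef} on $s\in[n/4,n/2]$, we have $|\chi_N|\le Ce^{-c|\tau|^2}$ for $N\ge n/2$.

\emph{Step 1: damping.} Let $n_0=2\lfloor\epsilon_0n/8\rfloor$. We claim that, for $N\le n-n_0$ and every function $f$,
\be\label{damp}
\big|\E[\cE_Nf(u_N)]\big|\le Ce^{-c|\tau|^2}\|f(u_N)\|_2.
\ee
We extract conditionally independent Bernoulli variables, a standard device for local limit theorems (compare \cite{McD,Rol}).

During the first $n_0$ steps, all $q_{ij}$ are bounded below. Group these steps into consecutive double steps. Let $\mathcal G$ be the $\sigma$-field generated by $u_n,u_{n-2},\dots,u_{n-n_0}$ and by all later steps. By the Markov property, the increments of the table over the double steps are independent given $\mathcal G$. Both $u_N$ and $S_N-M_{n-n_0}$ are $\mathcal G$-measurable.

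For $i,j<k$, let $\nu_{ij}$ be the number of double steps that remove $\partial(I^{ij}+I^{kk})$ from the singles. Such a double step adds either $I^{ij}+I^{kk}$ or $I^{ik}+I^{kj}$ to the table, each with conditional probability at least $c$. Its contribution to $\theta\cdot M_{n-n_0}$ is therefore $\theta_{ij}$ times a Bernoulli variable with a parameter $r\in[c,1-c]$. For such $r$,
\[
\big|1-r+re^{\theta_{ij}/\sqrt n}\big|\le\big(1-r+re^{\theta'_{ij}/\sqrt n}\big)e^{-c\tau_{ij}^2/n}.
\]
It follows that
\[
|\E[\cE_N\mid\mathcal G]|\le\exp\Big(-\frac cn\sum_{i,j<k}\nu_{ij}\tau_{ij}^2\Big)\,\E\big[|\cE_N|\bigm|\mathcal G\big].
\]
Each $\nu_{ij}$ stochastically dominates a binomial variable with parameters $n_0/2$ and $c$. So all of them exceed $cn$ outside an event of probability $Ce^{-cn}$. As $|\tau|^2\le Cn$, the exponential factor has $L^4$ norm at most $Ce^{-c|\tau|^2}$. H\"older's inequality gives \eqref{damp}.

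\emph{Step 2: telescoping.} We have
\[
\E\cE_0-\chi_n=\sum_{N=1}^n\E[\cE_{N-1}\chi_{N-1}-\cE_N\chi_N]=\sum_{N=1}^n\chi_{N-1}\E[\cE_Nf_N(u_N)],
\]
where $f_N(u_N)=\E_N\exp(n^{-1/2}\theta\cdot\Delta_N)-\chi_N/\chi_{N-1}$. Since $|\theta|\le C\sqrt n$, Taylor's formula and Lemma \ref{lemmart} give
\begin{align*}
|f_N(u_N)|&\le C(1+|\tau|)^3\Big(\frac{|\delta_N|^2+N^{-2}+\ell_N}{n^{1/2}}+\frac{|\delta_N|+N^{-1}}{n}+\frac1{n^{3/2}}\Big)\\
&\le C(1+|\tau|)^3\,n^{-1/2}\big(|\delta_N|^2+N^{-2}+\ell_N+n^{-1}\big).
\end{align*}
For $N=1$ this only uses the boundedness of $\Delta_1$. Apply the bound on $\chi_{N-1}$ when $N>n-n_0$, and \eqref{damp} otherwise. We get $|\E\cE_0-\chi_n|\le Cn^{-1/2}\Lambda_ne^{-c|\tau|^2}$. Replacing $S_n$ by $\Phi(u\n)$ multiplies $\cE_0$ by a deterministic factor $1+O(|\theta|/\sqrt n)$. Hence
\be\label{cf}
\big|\E e^{\theta\cdot V\n(\infty)}-e^{\Sigma_w(\theta)/2}\big|\le Cn^{-1/2}\Lambda_ne^{-c|\tau|^2}.
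\ee

\emph{Step 3: inversion.} The inversion formulas on $\mathbb Z^d$ and $\R^d$ read
\begin{align*}
e^{\theta'\cdot\hat M}n^{d/2}\PP(M_0=M)&=(2\pi)^{-d}\int_{[-\pi\sqrt n,\pi\sqrt n]^d}e^{-\mathrm i\tau\cdot\hat M}\,\E e^{\theta\cdot V\n(\infty)}\,d\tau,\\
e^{\theta'\cdot\hat M}\mathfrak n_w(\hat M)&=(2\pi)^{-d}\int_{\R^d}e^{-\mathrm i\tau\cdot\hat M}e^{\Sigma_w(\theta)/2}\,d\tau.
\end{align*}
The part of the second integral outside the cube is $O(e^{-cn})$. Subtract, use \eqref{cf}, and choose $\theta'$ with $\theta'\cdot\hat M=|\hat M|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmllt}]
Here $\delta_n=0$. For integers with $L/2\le L'\le L$, Burkholder's inequality and the discrete Gronwall inequality, applied to \eqref{sa}, give
\[
\|w_{L'}-\varphi_{\log(L/L')}(w_L)\|_4\le CL^{-1/2}.
\]
Let $L_0=n$ and $L_{l+1}=\max(\lceil L_l/2\rceil,N)$, stopping when $N$ is reached. Transport the error of each block to stage $N$ with Lemma \ref{lemstab}(c). This gives
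\[
\|\delta_N\|_4\le C\sum_l(L_l/N)^{r_0}L_l^{-1/2}\le Cn^{r_0-1/2}N^{-r_0}.
\]
Since $\delta_N$ is also bounded and $\sum_N\ell_N\le C\log n$, we obtain $\Lambda_n\le Cn^{1-1/(2r_0)}$. Lemma \ref{lemllt} proves the theorem with $\beta=(1-r_0)/(2r_0)$.
\end{proof}

\section{The exact rate of convergence}\label{sec5}

In this section $w$ is a fixed interior population and $u\n=nw+O(1)$. Constants may depend on $\Pi$, on $w$ and on this $O(1)$. Let
\[
\cD_n=\sup_{\mathcal A}\big|\PP(V\n(\infty)^\circ\in\mathcal A)-\PP(V(\infty)^\circ\in\mathcal A)\big|,
\]
where $\mathcal A$ ranges over the convex Borel subsets of $\R^d$. Set
\[
\lambda_n=\begin{cases}1&\text{if }\rho=0,\\ \log n&\text{if }0<\rho<1/2,\\ \log^2n&\text{if }\rho=1/2,\\ n^{1-1/(2\rho)}&\text{if }1/2<\rho<1.\end{cases}
\]

\begin{theorem}\label{thmrate}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[(a)] If $w$ is nondegenerate, or if $0<\rho<1/2$, then $\cD_n\asymp n^{-1/2}\lambda_n$.
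\item[(b)] In all cases, $\cD_n=n^{-1/2+o(1)}\lambda_n$.
\item[(c)] If $\rho>0$, then the bias $|\E Q\n(T_n)-nQ(\infty)|$ is of exact order $\lambda_n$ under the hypothesis of \textup{(a)}, and it is $n^{o(1)}\lambda_n$ in all cases.
\end{itemize}
\end{theorem}

The proof uses three lemmas. The first two determine the size of $\delta_N$. The third shows that these fluctuations create a bias which cannot cancel. We put
\[
\gamma_N=|\bar w_N-w^*|,\qquad\omega_n=\exp\Big(\sum_{N=1}^n\frac{\gamma_N}N\Big),\qquad\Lambda_n'=\log n+\sum_{N=1}^n\E|\delta_N|^2.
\]
By Theorem \ref{thmconv}, $\sum_N\ell_N\le C$, and $\gamma_N\to0$ as $N/n\to0$. Hence $\omega_n=n^{o(1)}$. If $w$ is nondegenerate, then $w^*$ is hyperbolic, because the spectrum of $H$ is real. The stable manifold theorem then gives $\gamma_N\le C(N/n)^c$, so that $\omega_n\le C$. For $\rho\ge1/2$ we also write
\[
\sigma_N^2=N^{-2\rho}\sum_{L=N}^nL^{2\rho-2}.
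\]

\subsection{Fluctuations of the singles}

\begin{lemma}\label{lemup}
\begin{itemize}
\item[(a)] If $\rho<1/2$, then $\|\delta_N\|_4^2\le C/N$ and $\Lambda_n\le C\log n$.
\item[(b)] If $\rho=0$ and $w$ is nondegenerate, then $\Lambda_n\le C$.
\item[(c)] If $\rho\ge1/2$, then $\|\delta_N\|_4\le C\omega_n^C\sigma_N$ and $\Lambda_n\le C\omega_n^C\lambda_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $r\in(\rho,1/2)$ if $\rho<1/2$, and $r=\rho$ otherwise. By Lemma \ref{lemspec} there is an inner product on $\cV_0$, with norm $\|\cdot\|$, such that $\langle v,Hv\rangle\le r\|v\|^2$. Let
\[
\psi(v)=\Big(\frac{\|v\|}{1+C_1\|v\|}\Big)^4.
\]
On bounded sets, $\psi(v)\asymp|v|^4$, $|D\psi(v)|\le C|v|^3$ and $|D^2\psi(v)|\le C|v|^2$. We have $R(w_N)-R(\bar w_N)=H\delta_N+O((\gamma_N+|\delta_N|)|\delta_N|)$. So, for a constant $C_2$ that does not depend on $C_1$,
\[
D\psi(\delta_N)\big(R(w_N)-R(\bar w_N)\big)\le4\psi(\delta_N)\frac{r+C_2\gamma_N+C_2\|\delta_N\|}{1+C_1\|\delta_N\|}.
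\]
With $C_1=C_2/r$, the right-hand side is at most $4(r+C_2\gamma_N)\psi(\delta_N)$.

Let $\upsilon_N=\E_N|\zeta_N|^2+|\delta_N|+N^{-2}$, which is bounded. Taylor's formula and \eqref{sadelta} give
\[
\E_N\psi(\delta_{N-1})\le\Big(1+\frac{4(r+C_2\gamma_N)}N\Big)\psi(\delta_N)+\frac{C}{N^2}\big(|\delta_N|^2+N^{-2}\big)\upsilon_N.
\]
Put $g_N=(\E\psi(\delta_N))^{1/2}\asymp\|\delta_N\|_4^2$. The expectation of the last term is at most $CN^{-2}(g_N+N^{-2})\|\upsilon_N\|_2$. Taking square roots, we get
\[
g_{N-1}\le\Big(1+\frac{2(r+C_2\gamma_N)}N\Big)g_N+CN^{-2}\|\upsilon_N\|_2^{1/2},\qquad g_n\le Cn^{-2}.
\]
With $P_{N,L}=(L/N)^{2r}\exp(2C_2\sum_{N<l\le L}\gamma_l/l)$, iteration yields
\be\label{iter}
g_N\le Cn^{-2}P_{N,n}+C\sum_{L=N+1}^nP_{N,L}L^{-2}\|\upsilon_L\|_2^{1/2}.
\ee
Part (c) follows, since $\delta_N$ is bounded and $\sum_N\min(1,\sigma_N^2)\le C\lambda_n$.

If $\rho<1/2$, fix $r'\in(r,1/2)$. There is $\varepsilon>0$ with $r+C_2\gamma_l\le r'$ for $l\le\varepsilon n$. Hence $P_{N,L}\le C(L/N)^{2r'}$, and \eqref{iter} gives (a).

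In case (b), $w^*$ is a vertex, so $\E_N|\zeta_N|^2\le C|w_N-w^*|\le C(|\delta_N|+\gamma_N)$. By (a),
\[
\|\upsilon_L\|_2^{1/2}\le C\big(L^{-1/4}+(L/n)^c\big),
\]
where we may take $c<1-2r'$. Now \eqref{iter} gives $g_N\le C(N^{-5/4}+N^{-1}(N/n)^c)$, whose sum over $N\le n$ is bounded.
\end{proof}

\begin{lemma}\label{lemlow}
If $\rho\ge1/2$, then $\Lambda_n'\ge c\,\omega_n^{-C}\lambda_n$ for large $n$.
\end{lemma}

\begin{proof}
Decompose $v\in\cV_0$ as $v^++v^-$, where $Hv^+=\rho v^+$ and $v^-$ lies in the sum of the other generalized eigenspaces. Choose an inner product with $\langle v^-,Hv^-\rangle\le(\rho-c)\|v^-\|^2$. By Lemma \ref{lemspec}, the covariance of $\zeta^*$ is positive definite on $\cV_*$. So we can fix $C_1$ such that the quadratic form
\[
\psi(v)=C_1\|v^+\|^2-\|v^-\|^2
\]
satisfies $\E\psi(\zeta^*)>0$. We have $D\psi(v)Hv\ge2\rho\psi(v)+2c\|v^-\|^2$ and $|v|^2\le C(\psi(v)+2\|v^-\|^2)$. Therefore, whenever $\gamma_N$ is small enough,
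\be\label{cone}
D\psi(v)DR(\bar w_N)v\ge(2\rho-C\gamma_N)\psi(v)\qquad(v\in\cV_0).
\ee

Let $n_1=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small and fixed. Let $(w_N')$ be a copy of $(w_N)$ which agrees with it down to stage $n_1$ and evolves independently afterwards. Put $v_N=w_N-w_N'$ and $X_N=|\delta_N|+|w_N'-\bar w_N|$. Then $R(w_N)-R(w_N')=DR(\bar w_N)v_N+O(X_N^2)$. For either copy, the conditional mean of $\psi(\zeta_N)$ is $\E\psi(\zeta^*)+O(\gamma_N+X_N)$. By \eqref{sa} and \eqref{cone}, for $2\le N\le n_1$,
\[
\E\psi(v_{N-1})\ge\Big(1+\frac{2\rho-C\gamma_N}{N-1}\Big)\E\psi(v_N)-\frac{C\,\E X_N^3}{N}+\frac{2\E\psi(\zeta^*)-C\gamma_N-C\,\E X_N}{(N-1)^2}.
\]
By Young's inequality, and for small $\varepsilon$, the last two terms sum to at least $cN^{-2}-CN^{-1}\E X_N^3$. Iterate from $v_{n_1}=0$ and use Lemma \ref{lemup}(c):
\[
\E\psi(v_N)\ge\sum_{L=N+1}^{n_1}\Big(\frac LN\Big)^{2\rho}\Big(\frac{c\,\omega_n^{-C}}{L^2}-\frac{C\omega_n^C\sigma_L^3}{L}\Big).
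\]
We have $\sigma_L\le(N/L)^\rho\sigma_N$ and $\E\psi(v_N)\le C\E|\delta_N|^2$. Thus, for $N\le n_1/2$,
\be\label{lowN}
\E|\delta_N|^2\ge c\,\omega_n^{-C}\sigma_N^2-C\omega_n^C\sigma_N^3.
\ee

If $\rho=1/2$, sum \eqref{lowN} over $n^{1/3}\le N\le n^{1/2}$. There $\sigma_N^2\asymp N^{-1}\log n$, and the negative term is negligible. If $\rho>1/2$, then $\sigma_N\asymp(\lambda_n/N)^\rho$ for $N\le n/2$. Sum over $N_*\le N\le2N_*$, where $N_*=C_3\omega_n^{C_3}\lambda_n=o(n)$. For large $C_3$, the negative term in \eqref{lowN} is at most half of the positive one on this range. In both cases the lemma follows.
\end{proof}

\subsection{The bias of the mating pattern}
We test the mating pattern against the linear functional
\[
h(M)=\sum_{i,j}\frac{M_{ij}}{\pi_{ij}}.
\]
The reason is that $h(q(p))=1/m(p)$, which increases along the replicator flow. Let $\mathfrak b_n=\E h(Q\n(T_n))-h(\Phi(u\n))$.

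\begin{lemma}\label{lembias}
If $\rho>0$, then $\liminf_{n\to\infty}\mathfrak b_n/\Lambda_n'>0$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the ratio has a positive limit. By Lemma \ref{lemup}, $\sum_{N\ge\varepsilon n}\E|\delta_N|^2=O(1)$ for each fixed $\varepsilon>0$. Using this, the convergence $\gamma_N\to0$ as $N/n\to0$, and the Cauchy--Schwarz inequality, we get
\be\label{small}
\sum_{N=1}^n\Big(\gamma_N\E|\delta_N|^2+\frac{\gamma_N+\E|\delta_N|}{N}\Big)=o(\Lambda_n').
\ee

\emph{Step 1: a limiting functional.} Consider the measures on the product of $\cS\times\cS$ and the unit sphere of $\cV_0$ given by
\[
f\longmapsto\frac1{\Lambda_n'}\sum_{N=1}^n\E\big[|\delta_N|^2f(\bar w_N,w_N,\delta_N/|\delta_N|)\big].
\]
Pass to a subsequence along which they converge weakly and $(\log n)/\Lambda_n'\to\kappa$. The limit is carried by the triples $(w^*,p,v)$ with $p-w^*=|p-w^*|v$. Let $\varsigma$ be the $v$-marginal of its part on $\{p=w^*\}$. Write the $p$-marginal of the remaining part as $|p-w^*|^2\nu(dp)$, where $\nu$ is a measure on $\cS\setminus\{w^*\}$. Then
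\be\label{mass}
\kappa+\int d\varsigma+\int|p-w^*|^2\,\nu(dp)=1.
\ee
For smooth $g$, Taylor's formula with integral remainder shows that the averages $(\Lambda_n')^{-1}\sum_N\E\,\cT g(w_N;\bar w_N)$ converge to
\[
\cB(g):=\frac12\int D^2g(w^*)(v,v)\,\varsigma(dv)+\int\cT g(p;w^*)\,\nu(dp).
\]
By \eqref{drift}, \eqref{small} and the continuity of $K$,
\be\label{blim}
\mathfrak b_n/\Lambda_n'\longrightarrow\cB(g_*),\qquad g_*(p):=h\big(K(w^*)q(p)\big).
\ee

\emph{Step 2: a stationarity identity.} Let $\cL g(p)=Dg(p)R(p)$. We claim that, for smooth $g$ with $Dg(w^*)=0$,
\be\label{stat}
\cB(g-\cL g)=\frac\kappa2\,\E D^2g(w^*)(\zeta^*,\zeta^*).
\ee
The derivative of $\cT g(p;\bar p)$ in the direction $(R(p),R(\bar p))$ equals
\[
\cT(\cL g)(p;\bar p)-Dg(\bar p)\,\cT R(p;\bar p),
\]
and the second term is $O(|\bar p-w^*||p-\bar p|^2)$. Also, the gradient of $\cT g$ is $O(|p-\bar p|)$. Put $t_N=\E\,\cT g(w_N;\bar w_N)$. Expand to second order, using \eqref{sa} and $\bar w_{N-1}=\bar w_N+R(\bar w_N)/(N-1)+O(N^{-2})$. This gives
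\begin{align*}
(N-1)t_{N-1}-Nt_N={}&\E\,\cT(\cL g-g)(w_N;\bar w_N)+\frac{\E D^2g(w^*)(\zeta^*,\zeta^*)}{2N}\\
&+O\Big(\gamma_N\E|\delta_N|^2+\frac{\gamma_N+\E|\delta_N|}N+\frac1{N^2}\Big).
\end{align*}
Summed over $2\le N\le n$, the left-hand side is $t_1-nt_n=O(1)$. Dividing by $\Lambda_n'$ and using \eqref{small} proves \eqref{stat}.

\emph{Step 3: the measure $\nu$.} If $g$ vanishes near $w^*$, then \eqref{stat} says that $\int\cL g\,d\nu=\int g\,d\nu$. Applying this to $g\circ\varphi_{-s}$ and solving the resulting differential equation in $s$, we get $\int g\circ\varphi_{-s}\,d\nu=e^{-s}\int g\,d\nu$. By monotone convergence and \eqref{mass},
\[
\int|\varphi_{-s}(p)-w^*|^2\,\nu(dp)\le e^{-s}.
\]
Multiply by $e^{s/2}$, integrate over $s\ge0$ and apply the Cauchy--Schwarz inequality. We find that $\int_0^\infty|\varphi_{-s}(p)-w^*|\,ds<\infty$ for $\nu$-almost every $p$. For such $p$ we have $\varphi_{-s}(p)\to w^*$, so $m(p)<m^*$ by Theorem \ref{thmconv}.

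By \eqref{nash}, an extinct coordinate grows at logarithmic rate at most $C|p'-w^*|$ at any point $p'\in\cS$. So it increases by at most a bounded factor between $\varphi_{-s}(p)$ and $p$. Letting $s\to\infty$ shows that it vanishes at $p$. Thus $\nu$ is carried by
\be\label{face}
\{p\in\cS:\ p-w^*\in\cV_*,\ m(p)<m^*\}.
\ee

\emph{Step 4: the measure $\varsigma$.} Let $f$ be a linear functional on $\cV_0$. Let $\chi$ be a smooth compactly supported function equal to one near $0$. Apply \eqref{stat} to $g(p)=f(p-w^*)^2\chi((p-w^*)/\varepsilon)$. The function $g-\cL g$ is $O(|p-w^*|^2)$ uniformly in $\varepsilon$, and its support shrinks to $w^*$. So the $\nu$-integral tends to zero with $\varepsilon$, and we obtain
\be\label{lyap}
\int\big(f(v)^2-2f(v)f(Hv)\big)\,\varsigma(dv)=\kappa\,\E f(\zeta^*)^2.
\ee
If $f$ is an extinct coordinate, the right-hand side is zero, and Lemma \ref{lemspec}(a) gives $\int f^2d\varsigma=0$. So $\varsigma$ is carried by $\cV_*$. Let $(v_l)$ be a $\langle\cdot,\cdot\rangle_*$-orthonormal basis of $\cV_*$ with $Hv_l=\rho_lv_l$, and put $s_l=\int\langle v_l,v\rangle_*^2\,\varsigma(dv)$. By \eqref{lyap} and Lemma \ref{lemspec}(b),
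\be\label{sl}
(1-2\rho_l)s_l=\kappa(1-\rho_l).
\ee

\emph{Step 5: positivity.} Since $w^*$ is a rest point, \eqref{adj} gives $g_*(w^*)=0$ and $Dg_*(w^*)=0$. Hence
\[
g_*(p)=\frac1{m(p)}-\frac1{m^*}-h\big(D\Phi(w^*)(\partial q(p)-w^*)\big).
\]
Differentiating at $w^*$ in a direction $v\in\cV_*$ gives $h(D\Phi(w^*)(\Id-H)v)=0$. As $\Id-H$ is invertible on $\cV_*$, the functional $h\circ D\Phi(w^*)$ vanishes on $\cV_*$. If $p-w^*\in\cV_*$, then $\partial q(p)-w^*\in\cV_*$ too, and so $g_*(p)=1/m(p)-1/m^*$. Lemma \ref{lemspec}(b) now gives
\[
\cB(g_*)=\frac1{2m^*}\sum_l\rho_ls_l+\int\Big(\frac1{m(p)}-\frac1{m^*}\Big)\nu(dp).
\]
By \eqref{face}, the integral is non-negative, and it is positive unless $\nu=0$.

If $\kappa=0$, then \eqref{sl} forces $s_l=0$ unless $\rho_l=1/2$. So the sum is non-negative, and it is positive unless $\varsigma=0$. By \eqref{mass}, $\nu$ and $\varsigma$ are not both zero.

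If $\kappa>0$, then \eqref{sl} forces $\rho_l<1/2$ for all $l$. Since $\sum_l\rho_l=0$ and $\max_l\rho_l=\rho>0$,
\[
\sum_l\rho_ls_l=\kappa\sum_l\Big(\rho_l+\frac{\rho_l^2}{1-2\rho_l}\Big)=\kappa\sum_l\frac{\rho_l^2}{1-2\rho_l}>0.
\]
In both cases $\cB(g_*)>0$, and \eqref{blim} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrate}]
Add to $V\n(\infty)^\circ$ an independent uniform vector in the centered cube of side $n^{-1/2}$, and call the sum $\tilde V$. By Lemma \ref{lemllt}, its density $\tilde{\mathfrak n}$ satisfies
\be\label{dens}
|\tilde{\mathfrak n}(v)-\mathfrak n_w(v)|\le Cn^{-1/2}\Lambda_ne^{-|v|},\qquad v\in\R^d.
\ee
A nondegenerate Gaussian law gives mass $O(\varepsilon)$ to the $\varepsilon$-neighborhood of the boundary of a convex set, uniformly over such sets \cite[Section 3]{BR}. Also, $\E\tilde V=\E V\n(\infty)^\circ$. Hence
\be\label{upper}
\cD_n+|\E V\n(\infty)|\le Cn^{-1/2}\Lambda_n.
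\ee

The variable $V\n_{11}(\infty)$ takes values in a lattice of spacing $n^{-1/2}$. An open slab between two consecutive values near zero shows that
\be\label{lattice}
\cD_n\ge cn^{-1/2}.
\ee

On matrices with zero margins, $h(M)=h^\circ(M^\circ)$ for a linear functional $h^\circ$. Thus
\[
n^{-1/2}\mathfrak b_n=\int_\R\Big(\PP\big(h^\circ(\tilde V)>s\big)-\PP\big(h^\circ(V(\infty)^\circ)>s\big)\Big)ds.
\]
The integrand is bounded in absolute value by $\cD_n+Cn^{-1/2}\le C\cD_n$. By \eqref{dens}, it is also bounded by $Cn^{-1/2}\Lambda_ne^{-c|s|}$. Integrating the geometric mean of these two bounds gives $\mathfrak b_n^2\le Cn^{1/2}\Lambda_n\cD_n$. For $\rho>0$ and large $n$, Lemma \ref{lembias} therefore yields
\be\label{lower}
\cD_n\ge cn^{-1/2}(\Lambda_n')^2/\Lambda_n,\qquad|\E V\n(\infty)|\ge cn^{-1/2}\Lambda_n'.
\ee

Under the hypothesis of (a), Lemmas \ref{lemup} and \ref{lemlow} and the bound $\Lambda_n'\ge\log n$ give $\Lambda_n\le C\lambda_n$ and $\Lambda_n'\ge c\lambda_n$. In general they give the same bounds up to factors $n^{o(1)}$. Parts (a) and (b) now follow from \eqref{upper}, together with \eqref{lattice} if $\rho=0$ and \eqref{lower} if $\rho>0$. Part (c) follows in the same way, since $\Phi(u\n)=nQ(\infty)+O(1)$.
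\end{proof}

\section{The $2\times2$ case}\label{sec6}

\subsection{All four regimes occur}
Let $k=2$, $\pi_{11}=\pi_{22}$, $\pi_{12}=\pi_{21}$ and $x=y=(1/2,1/2)$. Then $w=(x,y)$ is a rest point, so $w^*=w$ and
\[
\rho=\frac{|\pi_{11}-\pi_{12}|}{\pi_{11}+\pi_{12}}.
\]
The eigenvalues of $H$ are $\pm\rho$, so $w$ is nondegenerate when $\pi_{11}\ne\pi_{12}$. In terms of the ratio $r=\up/\lp>1$, Theorem \ref{thmrate} reads
\[
\cD_n\asymp\begin{cases}n^{-1/2}\log n&\text{if }1<r<3,\\ n^{-1/2}\log^2n&\text{if }r=3,\\ n^{-1/(r-1)}&\text{if }r>3.\end{cases}
\]
In particular, the exponent $\beta$ in Theorem \ref{thmllt} must depend on $\Pi$.

For the remaining regime, let $\pi_{ij}$ be strictly increasing in both $i$ and $j$. By \eqref{rep}, every interior orbit converges to the vertex $a^*=b^*=(1,0)$, where \eqref{nash} is strict for the extinct types. So $w$ is nondegenerate, $\rho=0$ and $\cD_n\asymp n^{-1/2}$.

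\subsection{Homogamy, panmixia and heterogamy without symmetry}
Following \cite{GYb}, an interior population $w=(x,y)$ with $k=2$ is called homogamous, panmictic or heterogamous according as $Q_{12}(\infty)$ is less than, equal to or greater than $x_1y_2$.

\begin{theorem}\label{thmtri}
For $k=2$ and every $\Pi$ and $w$,
\[
Q_{12}(\infty)-x_1y_2=(\pi_{12}+\pi_{21}-\pi_{11}-\pi_{22})\int_0^\infty ZA_1A_2B_1B_2\,dt.
\]
Hence an interior population is homogamous, panmictic or heterogamous according as $\pi_{11}+\pi_{22}$ is greater than, equal to or less than $\pi_{12}+\pi_{21}$.
\end{theorem}

\begin{remark}
The corresponding trichotomy for expectations in finite populations is \cite[Theorem 3.9]{GYa}. In the limit it gives only weak inequalities. The strict inequalities were proved in \cite[Theorem 4.1]{GYb} for $\pi_{12}=\pi_{21}$ and $x_1=y_1$. For general $k$, we may apply Theorem \ref{thmtri} to populations with two types of each sex. This shows that \eqref{fb} is necessary for $Q_{ij}(\infty)=x_iy_j$ to hold for all infinite populations. Sufficiency is proved in \cite[Section 3.2]{GYb}.
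\end{remark}

\begin{proof}[Proof of Theorem \ref{thmtri}]
By \eqref{rep} and $\dot Q_{12}=\pi_{12}ZA_1B_2$,
\begin{align*}
\frac d{dt}\big(Q_{12}+ZA_1B_2\big)&=ZA_1B_2\big(\pi_{12}-(\Pi B)_1-(\Pi^TA)_2+m(W)\big)\\
&=ZA_1B_2\sum_{i,j}A_iB_j(\pi_{12}-\pi_{1j}-\pi_{i2}+\pi_{ij}).
\end{align*}
Only the term with $i=2$ and $j=1$ can be nonzero. Integrating over $[0,\infty)$ gives the formula. For an interior population the integrand $ZA_1A_2B_1B_2$ is positive.
\end{proof}

\end{document}
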